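\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\St}{\mathcal S}
\newcommand{\U}{\mathcal U}
\newcommand{\PP}{\mathcal P}
\newcommand{\E}{\mathbb E}
\newcommand{\Cap}{\mathbb C^{\star}}
\newcommand{\Rlow}{\mathsf R_{\mathrm{low}}}
\newcommand{\Rup}{\mathsf R_{\mathrm{up}}}
\newcommand{\Rexp}{\mathbb R_{\exp}}

\title{The Random Code Capacity of the Constrained Arbitrarily Varying Channel with Causal Side Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the random code capacity of the arbitrarily varying channel with causal side information at the encoder, when both the user and the jammer are subject to cost constraints. For this model, Pereg and Steinberg obtained a lower and an upper bound, which agree when the user is unconstrained. We show that the capacity is the limit of the values of a $k$-stage game, with an explicit error bound of order $k^{-1/2}$. The one-stage value is their upper bound. The capacity is also expressed as an envelope of a single-letter function of two real parameters.

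We then evaluate the capacity of a channel with three states. It lies strictly between the two earlier bounds, and it involves a non-elementary integral. From this example we prove that the capacity has no single-letter formula, nor any finite-letter formula, with auxiliary variables of bounded cardinality.
\end{abstract}

\section*{Introduction}

The arbitrarily varying channel (AVC) of Blackwell, Breiman and Thomasian \cite{BBT} models communication in the presence of a jammer who controls the sequence of channel states. Without side information (SI), its random code capacity is a min-max of mutual information. Csisz\'ar and Narayan \cite{CN} showed that this form persists when the input and the state are constrained.

The AVC with SI at the encoder was first treated without constraints. Ahlswede \cite{Ah} solved the non-causal case. The causal case appears in \cite[Problem 12.18]{CK}, where the solution is given in terms of Shannon strategies \cite{Sh}. Pereg and Steinberg \cite{PS17,PS19} combined SI with constraints. For non-causal SI they determined the random code capacity \cite{PS19}. For causal SI they proved two single-letter bounds, which coincide in the absence of an input constraint. We know of no later work that narrows the gap between them.

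The gap has a simple origin. When the input depends on the state, so does its cost. The lower bound uses one distribution of strategies, which must be affordable against every admissible jammer. The upper bound tells the user the state statistics in advance. A causal encoder is in neither position. It can adjust its spending as the states arrive, but it cannot recover what it has already spent.

In this work, we determine the capacity for all finite channels and all positive constraint levels (Theorem~\ref{th:main}). We also settle whether the answer can be put in single-letter form: it cannot. We compute the capacity of a small channel explicitly, and find that neither of the earlier bounds is tight (Theorem~\ref{th:ex}). We then show that no finite combination of information measures and finite-dimensional optimizations equals this capacity (Theorem~\ref{th:no}). Only random codes are considered here.

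Several of our tools come from other fields. The direct part combines Blackwell's approachability argument \cite{Bl} with the method of control with a guide of Krasovskii and Subbotin \cite{KS}. The link between approachability over a fixed horizon and differential games is due to Vieille \cite{Vi}. Mannor, Tsitsiklis and Yu \cite{MTY} showed that in online learning with a cost constraint, the best constrained reward in hindsight may be unattainable while its convex hull is attainable; Corollary~\ref{co:hull} is analogous. Envelopes similar to ours arise in games with incomplete information \cite{Ca} and in interactive source coding \cite{MI}.

The meaning of a single-letter formula is discussed in \cite{Ko,Li}. Obstructions to finite-letter formulas for channels with memory are studied in \cite{Ag,Ma}, and definability in o-minimal structures is applied to one-bit MIMO channels in \cite{MIMO}. Our proof of Theorem~\ref{th:no} rests on work of Wilkie \cite{Wi,JW}, Ax \cite{Ax} and Rosenlicht \cite{Ro}. It follows Risch's principle that an implicitly elementary integral is elementary \cite{Ri}; see also \cite{JK}.

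Section~\ref{s:def} describes the model and the known bounds, Section~\ref{s:res} states the results, and Section~\ref{s:ex} presents the example. The proofs are in the appendices.

\section{Definitions and Previous Results}\label{s:def}

\subsection{Notation}
The set of probability distributions on a finite set $\mathcal A$ is $\PP(\mathcal A)$, and $\delta_a$ is the point mass at $a$. We write $x^j=(x_1,\dots,x_j)$. The symbols $\log$ and $\ln$ denote binary and natural logarithms. The binary entropy function is $h$, and $h^{-1}$ takes values in $[0,\frac12]$.

\subsection{Channel Description}
The channel is memoryless, with transition law $W(y|x,s)$ and finite input, state and output alphabets $\X,\St,\Y$. We assume $|\Y|\ge2$ and put $L=\log|\Y|$. The jammer selects $s^n$ knowing the code, but not the message or the common randomness.

\subsection{Coding}
\begin{definition}
A $(2^{nR},n)$ random code consists of a random variable $\Gamma$, known to the encoder and the decoder, encoding maps $x_i=f_i(\Gamma,m,s^i)$ for $1\le i\le n$, and a decoding map $\hat m(\Gamma,y^n)$. The message $M$ is uniform on $\{1,\dots,2^{nR}\}$ and independent of $\Gamma$.
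\end{definition}

\subsection{Input and State Constraints}
Let $\phi:\X\to[0,\infty)$ and $l:\St\to[0,\infty)$ be cost functions with positive maxima $\phi_{\max}$ and $l_{\max}$. As in \cite{PS17}, there are symbols $x_0,s_0$ with $\phi(x_0)=l(s_0)=0$, and the constraint levels $\Omega,\Lambda$ are positive.

A state sequence is \emph{admissible} if $\sum_i l(s_i)\le n\Lambda$. We distinguish three input constraints, listed from the weakest to the strongest.
\begin{itemize}
\item \emph{Average:} $\E\sum_i\phi(f_i(\Gamma,M,s^i))\le n\Omega$ for every admissible $s^n$.
\item \emph{Per message:} $\E\sum_i\phi(f_i(\Gamma,m,s^i))\le n\Omega$ for every $m$ and every admissible $s^n$.
\item \emph{Strict:} $\sum_i\phi(f_i(\Gamma,m,s^i))\le n\Omega$ for every $m$, every $s^n$ and every value of $\Gamma$.
\end{itemize}
The first two are those of \cite{PS17}. They are phrased there through distributions supported on admissible sequences, which is equivalent by linearity.

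\subsection{Capacity under Constraints}
\begin{definition}
A rate $R$ is achievable if, for every $\varepsilon>0$ and all large $n$, some $(2^{nR},n)$ random code meets the per message constraint and has error probability at most $\varepsilon$ for every admissible $s^n$. The supremum of the achievable rates is the random code capacity $\Cap(\Omega,\Lambda)$.
\end{definition}

\subsection{The Known Bounds}
Let $\U$ be the set of Shannon strategies, that is, of all maps $u:\St\to\X$. The idle strategy is $u_0\equiv x_0$. For $p\in\PP(\U)$ and $q\in\PP(\St)$, set
\[
W_q(y|u)=\sum_s q(s)W(y|u(s),s),\quad
\phi(p,q)=\sum_{u,s}p(u)q(s)\phi(u(s)),\quad
l(q)=\sum_s q(s)l(s).
\]
Let $I(p,q)$ be the mutual information across $W_q$ with input distribution $p$. It is continuous, concave in $p$, convex in $q$, and takes values in $[0,L]$. Define
\begin{align}
\Rlow(\Omega,\Lambda)&=\min_{q:\,l(q)\le\Lambda}\ \ \max_{p:\ \phi(p,q')\le\Omega\text{ whenever }l(q')\le\Lambda} I(p,q),\\
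\Rup(\Omega,\Lambda)&=\min_{q:\,l(q)\le\Lambda}\ \ \max_{p:\,\phi(p,q)\le\Omega} I(p,q).
\end{align}
In \cite{PS17} these are written with an auxiliary variable $U$ and a map $\xi(u,s)$. Replacing $U$ by the strategy $\xi(U,\cdot)$ gives the form above.

\begin{theorem}[\cite{PS17,PS19}]\label{th:PS}
$\Rlow(\Omega,\Lambda)\le\Cap(\Omega,\Lambda)\le\Rup(\Omega,\Lambda)$. The three quantities are equal when $\Omega=\phi_{\max}$.
\end{theorem}

\section{Results}\label{s:res}

\subsection{The $k$-Stage Game}
Consider a game in which the user has a total budget $\omega\ge0$ and the jammer has a total budget $\lambda\ge0$. In each stage the jammer announces $q$, the user responds with $p$, both pay their costs, and the user earns $I(p,q)$. The value with $k$ stages is given by $V_0=0$ and
\begin{equation}\label{eq:rec}
V_k(\omega,\lambda)=\inf_{q:\,l(q)\le\lambda}\ \sup_{p:\,\phi(p,q)\le\omega}
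\Big[I(p,q)+V_{k-1}\big(\omega-\phi(p,q),\,\lambda-l(q)\big)\Big].
\end{equation}
Put
\begin{equation}
C_k(\Omega,\Lambda)=\frac1kV_k(k\Omega,k\Lambda),\qquad
\Delta_k=\frac{L}{\sqrt k}\Big(5+\frac{2\phi_{\max}}{\Omega}+\frac{2l_{\max}}{\Lambda}\Big).
\end{equation}
Note that $C_1=\Rup$.

A \emph{rule} is a sequence of maps $p_j=\sigma_j(q^j)$, $1\le j\le k$. It is \emph{$(\omega,\lambda)$-feasible} if $\sum_jl(q_j)\le\lambda$ implies $\sum_j\phi(p_j,q_j)\le\omega$.

\begin{lemma}\label{le:game}
\begin{enumerate}
\item[1)] $V_k$ takes values in $[0,kL]$, is concave and nondecreasing in $\omega$, and is nonincreasing in $\lambda$. In particular, $V_k(c\omega,\lambda)\le cV_k(\omega,\lambda)$ for $c\ge1$.
\item[2)] $V_k(\omega,\lambda)$ is the supremum, over $(\omega,\lambda)$-feasible rules, of
\[
\inf\Big\{\sum_jI(p_j,q_j):\ \sum_jl(q_j)\le\lambda\Big\}.
\]
\end{enumerate}
\end{lemma}

In the game, the user sees $q_j$ before choosing $p_j$. A causal encoder has no such preview. The next lemma shows that the preview is worth at most $\Delta_k$ per stage.

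\begin{lemma}\label{le:aim}
Suppose that $C_k(\Omega,\Lambda)>\Delta_k$. Then there are $N\ge1$ and maps $p_j=\tau_j(q^{j-1})$, $1\le j\le N$, such that $\sum_{j=1}^Nl(q_j)\le(N+1)\Lambda$ implies
\[
\sum_{j=1}^N\phi(p_j,q_j)\le N\Omega,\qquad
\sum_{j=1}^NI(p_j,q_j)\ge N\big(C_k(\Omega,\Lambda)-\Delta_k\big).
\]
\end{lemma}
The two lemmas are proved in Appendices~\ref{a:game} and~\ref{a:aim}.

\subsection{Random Code Capacity}
For $a>0$ and $\lambda\ge0$, define the single-letter quantities
\begin{equation}
G(a,q)=\max_{p}\big[I(p,q)-a\phi(p,q)\big],\qquad
g(a,\lambda)=\min_{q:\,l(q)\le\lambda}G(a,q).
\end{equation}
Let $\mathcal V$ be the class of functions $v:(0,\infty)\times[0,\infty)\to[0,L]$ that are convex in the first argument and satisfy
\begin{equation}\label{eq:env}
v\big(a,\theta\lambda+(1-\theta)\mu\big)\le\theta\,g(a,\lambda)+(1-\theta)\,v(a,\mu)
\end{equation}
for all $a>0$, $\lambda,\mu\ge0$ and $\theta\in[0,1]$. The class contains the zero function and is closed under pointwise suprema. Hence it has a largest element, which we denote by $v^*$.

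Here $a$ is the price of input cost. Inequality \eqref{eq:env} expresses the jammer's option of spending at rate $\lambda$ during a fraction $\theta$ of the time, and then continuing with what is left.

\begin{theorem}\label{th:main}
For every AVC with causal SI at the encoder, and all $\Omega,\Lambda>0$, the following hold.
\begin{enumerate}
\item[1)] For every $k\ge1$,
\[
C_k(\Omega,\Lambda)-\Delta_k\le\Cap(\Omega,\Lambda)\le C_k(\Omega,\Lambda).
\]
Thus $\Cap=\lim_kC_k=\inf_kC_k$. The capacity is the same under the average, the per message and the strict input constraints.
\item[2)] The capacity is given by
\[
\Cap(\Omega,\Lambda)=\inf_{a>0}\big[a\Omega+v^*(a,\Lambda)\big].
\]
\end{enumerate}
\end{theorem}
The proof is given in Appendix~\ref{a:main}. One consequence is a single-letter sufficient condition for the upper bound of Theorem~\ref{th:PS} to be tight.

\begin{coro}\label{co:hull}
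For every $\beta\ge0$,
\[
\Cap(\Omega,\Lambda)\ge\inf_{\lambda\ge0}\big[\Rup(\Omega,\lambda)+\beta(\lambda-\Lambda)\big].
\]
Hence $\Cap(\Omega,\Lambda)=\Rup(\Omega,\Lambda)$ whenever $\Rup(\Omega,\cdot)$ has a supporting line from below at $\Lambda$. This is the case if $\Omega\ge\phi_{\max}$, and also if $\Lambda\ge l_{\max}$.
\end{coro}
The proof is given in Appendix~\ref{a:hull}.

\subsection{Non-Existence of a Single-Letter Formula}
We now ask whether the limit, or the envelope, can be removed from Theorem~\ref{th:main}.

\begin{definition}\label{d:formula}
A \emph{finite-letter formula} is an expression in finitely many real variables, built from real constants by finitely many of the following steps:
\begin{itemize}
\item arithmetic operations, exponentials and logarithms;
\item case distinctions according to inequalities between such expressions;
\item infima and suprema over finitely many real variables, subject to such inequalities.
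\end{itemize}
\end{definition}

The definition covers entropies, divergences and mutual informations of random variables on alphabets of fixed finite size. It allows any nesting of minima and maxima over their distributions, with cost and Markov constraints, and any fixed number of channel uses. The bounds $\Rlow$ and $\Rup$ are finite-letter formulas, and so is each $C_k$. Auxiliary variables of unbounded cardinality are not covered.

A function given by a finite-letter formula is first-order definable, with parameters, in the real exponential field $\Rexp=(\mathbb R,+,\cdot,<,\exp)$.

\begin{theorem}\label{th:no}
Consider the channel of Example~\ref{ex} below, for which $|\X|=|\Y|=4$ and $|\St|=3$. Fix $0<\Lambda<1$, and let $\Omega_\Lambda>0$ be as defined there. Then $\Omega\mapsto\Cap(\Omega,\Lambda)$ is not definable in $\Rexp$ on any nonempty open subinterval of $(0,\Omega_\Lambda)$. In particular, no finite-letter formula equals the capacity on such an interval.
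\end{theorem}
The proof is given in Appendix~\ref{a:no}. The theorem excludes even formulas designed for this one channel and one value of $\Lambda$.

\section{Example}\label{s:ex}

\begin{example}\label{ex}
The input is a pair of bits $X=(X',X'')$, with cost $\phi(X)=X'$. The states are $0,1,2$, with $l(0)=l(1)=0$ and $l(2)=1$. The output is $Y=(T,Z)$, where $T=\mathbf 1\{S\ne0\}$ and
\[
Z=\begin{cases}X'&\text{if }S=0,\\ X''&\text{if }S=1,\\ \text{an independent fair bit}&\text{if }S=2.\end{cases}
\]
In state $0$ the user pays for communication, and the jammer cannot interfere. In the other two states the user signals for free, and the jammer can pay to add noise.

Fix $0<\Lambda<1$ and put $\alpha_\Lambda=h^{-1}(\log(2-\Lambda))$. For $0\le\alpha\le\alpha_\Lambda$, define
\begin{align}
\Phi(\alpha)&=\alpha-\Lambda\int_0^\alpha\frac{dx}{2-2^{h(x)}},\label{eq:Phi}\\
\Psi(\alpha)&=\Big(1-\frac\Lambda2\Big)h(\alpha)+\frac\Lambda2\log\big(2-2^{h(\alpha)}\big).\label{eq:Psi}
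\end{align}
Both functions are strictly increasing, because
\[
\Phi'(\alpha)=\frac{\Psi'(\alpha)}{h'(\alpha)}=1-\frac{\Lambda}{2-2^{h(\alpha)}}>0\qquad\text{for }0<\alpha<\alpha_\Lambda.
\]
Let $\Omega_\Lambda=\Phi(\alpha_\Lambda)$.
\end{example}

\begin{theorem}\label{th:ex}
The random code capacity of the channel in Example~\ref{ex} is given by
\[
\Cap(\Phi(\alpha),\Lambda)=\Psi(\alpha)\qquad\text{for }0<\alpha\le\alpha_\Lambda,
\]
and by $\Cap(\Omega,\Lambda)=1-h(\Lambda/2)$ for $\Omega\ge\Omega_\Lambda$. Moreover,
\[
\Rlow(\Omega,\Lambda)<\Cap(\Omega,\Lambda)<\Rup(\Omega,\Lambda)\qquad\text{for all }0<\Omega<\Omega_\Lambda .
\]
\end{theorem}
The analysis is given in Appendix~\ref{a:ex}. For instance, $\Lambda=\frac12$ and $\alpha=0.1$ give $\Omega\approx0.035$, with $\Rlow\approx0.100$, $\Cap\approx0.177$ and $\Rup\approx0.182$.

The jammer can keep the channel in state $0$ and start adding noise at a time of its choice. To guard against all of these times at once, the optimal encoder first spends at a constant rate $\alpha$, and then lowers its spending continuously to zero. This continuous decrease produces the integral in \eqref{eq:Phi}.

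\appendix

\section{Proof of Lemma~\ref{le:game}}\label{a:game}
Both parts are proved by induction on $k$.

For part 1, the range and the monotonicity follow directly from \eqref{eq:rec}. For fixed $q$, the bracket in \eqref{eq:rec} is jointly concave in $(\omega,p)$ on the convex set $\{\phi(p,q)\le\omega\}$. Its supremum over $p$ is therefore concave in $\omega$, and so is the infimum over $q$. The last claim follows from concavity and $V_k(0,\lambda)\ge0$.

For part 2, recall that costs are nonnegative and that the jammer can complete any affordable prefix with $\delta_{s_0}$. Hence a rule is $(\omega,\lambda)$-feasible exactly when the following holds for every $q_1$ with $l(q_1)\le\lambda$: the first response satisfies $\phi(p_1,q_1)\le\omega$, and the continuation is $(\omega-\phi(p_1,q_1),\lambda-l(q_1))$-feasible. The response and the continuation can be chosen separately for each $q_1$. Optimizing them gives \eqref{eq:rec}. \qed

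\section{Proof of Lemma~\ref{le:aim}}\label{a:aim}
The user runs a private copy of the $k$-stage game, called the guide, and keeps the real totals close to those of the guide.

Write $C_k=C_k(\Omega,\Lambda)$, and put
\[
r=\sqrt{3k},\qquad m=1+\lceil r\,l_{\max}/\Lambda\rceil,\qquad N=k-m.
\]
Since $m+1\le3+r\,l_{\max}/\Lambda$, we have
\begin{equation}\label{eq:Delta}
\frac Lk\Big(m+1+r+\frac{r\phi_{\max}}\Omega\Big)\le\Delta_k .
\end{equation}
As $\Delta_k<C_k\le L$, it follows that $m<k$, so $N\ge1$. By Lemma~\ref{le:game}, there is a $(k\Omega,k\Lambda)$-feasible rule $\sigma$ that guarantees a total of at least $kC_k-L$.

\emph{Construction.} Define
\[
w(p,q)=\Big(\frac{I(p,q)}{L},\ -\frac{\phi(p,q)}{\phi_{\max}},\ \frac{l(q)}{l_{\max}}\Big).
\]
Each coordinate is continuous, concave in $p$, convex in $q$, and ranges in an interval of length one. For $D\in\mathbb R^3$, let $D^+$ be its coordinatewise positive part.

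Set $D_0=0$. At stage $j\le N$, let $(p_j,\tilde q_j)$ be a saddle point of $\langle D_{j-1}^+,w(p,q)\rangle$, where $p$ maximizes and $q$ minimizes. It exists by the minimax theorem. In the guide, the jammer plays $\tilde q_j$ and the user responds with $\tilde p_j=\sigma_j(\tilde q^{\,j})$. Once the real move $q_j$ is known, set
\[
D_j=D_{j-1}+w(\tilde p_j,\tilde q_j)-w(p_j,q_j).
\]
The choice of $p_j$ depends only on $q^{j-1}$.

\emph{Comparison with the guide.} The saddle point property gives
\[
\langle D_{j-1}^+,w(\tilde p_j,\tilde q_j)\rangle\le\langle D_{j-1}^+,w(p_j,\tilde q_j)\rangle\le\langle D_{j-1}^+,w(p_j,q_j)\rangle .
\]
Therefore
\[
\|D_j^+\|^2\le\|D_{j-1}^++w(\tilde p_j,\tilde q_j)-w(p_j,q_j)\|^2\le\|D_{j-1}^+\|^2+3,
\]
and every coordinate of $D_N$ is at most $r$. With all sums over $j\le N$, this reads
\begin{align*}
\textstyle\sum I(p_j,q_j)&\textstyle\ge\sum I(\tilde p_j,\tilde q_j)-rL,\\
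\textstyle\sum\phi(p_j,q_j)&\textstyle\le\sum\phi(\tilde p_j,\tilde q_j)+r\phi_{\max},\\
\textstyle\sum l(\tilde q_j)&\textstyle\le\sum l(q_j)+r\,l_{\max}.
\end{align*}

Suppose that $\sum l(q_j)\le(N+1)\Lambda$. By the third inequality and the choice of $m$, we have $\sum l(\tilde q_j)\le k\Lambda$. Complete the guide with $m$ moves $\delta_{s_0}$. The guarantees of $\sigma$ apply to the completed sequence, and the added stages earn at most $mL$. Hence
\[
\sum I(p_j,q_j)\ge A:=kC_k-(m+1+r)L,\qquad
\sum\phi(p_j,q_j)\le(k+c)\Omega,
\]
where $c=r\phi_{\max}/\Omega$.

\emph{Meeting the input budget.} Let $\tau_j(q^{j-1})=\theta p_j+(1-\theta)\delta_{u_0}$, with $\theta=N/(k+c)$. The total cost is now at most $N\Omega$. By concavity, the total information is at least $\theta A$. Since $A\le kL$, inequality \eqref{eq:Delta} gives
\[
\frac{\theta A}N=\frac A{k+c}\ge\frac Ak-\frac{cL}k\ge C_k-\Delta_k . \tag*{\qed}
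\]

\section{Proof of Theorem~\ref{th:main}}\label{a:main}

\subsection*{Part 1}
It suffices to prove the lower bound under the strict constraint and the upper bound under the average constraint.

\subsubsection*{Lower Bound}
We may assume that $C_k>\Delta_k$. Fix $0<\eta<1$ and a rate $R<(1-\eta)(C_k-\Delta_k)-2\eta$. Take the maps of Lemma~\ref{le:aim}, and mix each with $\delta_{u_0}$, giving weight $\eta$ to the latter. Denote the resulting maps again by $\tau_j$. They guarantee a total cost of at most $(1-\eta)N\Omega$, and a total information of at least $(1-\eta)N(C_k-\Delta_k)$.

Let $n\ge N^2$. Divide the transmission into $N$ blocks of length $b=\lfloor n/N\rfloor$, and send $x_0$ in the remaining positions. Let $q_j$ be the type of the state sequence in block $j$. Since $n\le(N+1)b$, an admissible $s^n$ satisfies $\sum_jl(q_j)\le(N+1)\Lambda$. Thus the guarantees apply to $p_j=\tau_j(q^{j-1})$.

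\emph{Codebook Generation:} For every message $m$, every block $j$, and every sequence $\hat q^{\,j-1}$ of types of length-$b$ state sequences, draw a word $U^b(m,j,\hat q^{\,j-1})$ with i.i.d.\ letters distributed as $\tau_j(\hat q^{\,j-1})$. All words are independent. The codebook is the common randomness.

\emph{Encoding:} In block $j$, use the word $U^b(m,j,q^{j-1})$. If its current letter is $U_i$, send $U_i(s_i)$, unless this would raise the accumulated cost above $n\Omega$. In that case send $x_0$. This encoder is causal and meets the strict constraint.

\emph{Decoding:} Define
\[
\imath_{p,q}(u,y)=\log\frac{W_q(y|u)}{\sum_{u'}p(u')W_q(y|u')},
\]
with the value $-\infty$ when the denominator vanishes. For a message $m$ and a sequence of types $\hat q^N$, the score is
\[
\Sigma(m,\hat q^N)=\sum_{j=1}^N\ \sum_{i\in\text{block }j}\imath_{\tau_j(\hat q^{j-1}),\,\hat q_j}(U_i,y_i),
\]
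where in block $j$ the $U_i$ are the letters of $U^b(m,j,\hat q^{\,j-1})$. The decoder outputs the unique $m$ such that $\Sigma(m,\hat q^N)\ge n(R+\eta)$ for some $\hat q^N$. If there is no unique such $m$, it declares an error.

\emph{Analysis of Probability of Error:} Fix the message $m$ and an admissible $s^n$. The types $q_j$ and the distributions $p_j$ are then deterministic.

The costs $\phi(U_i(s_i))$ are independent. Their sum has mean $b\sum_j\phi(p_j,q_j)\le(1-\eta)n\Omega$. By Chebyshev's inequality, the encoder deviates from $U_i(s_i)$ with probability at most $\phi_{\max}^2/(n\eta^2\Omega^2)$. It therefore suffices to analyze the encoder that always sends $U_i(s_i)$.

For this encoder, the terms of $\Sigma(m,q^N)$ are independent. Averaged over the positions in block $j$, the law of $(U_i,Y_i)$ is exactly $p_j(u)W_{q_j}(y|u)$. Hence, for large $n$,
\[
\E\,\Sigma(m,q^N)=b\sum_jI(p_j,q_j)\ge n(R+2\eta).
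\]
Under any law of the form $p(u)W_q(y|u)$, we have
\[
\E\,\imath_{p,q}^2\le4|\Y|\max_{0<x\le1}x\log^2x\le5|\Y|.
\]
The variance of the score is thus at most $5|\Y|n$. The transmitted message fails the test with probability at most $5|\Y|/(n\eta^2)$.

For $m'\ne m$, the words of $m'$ are independent of $Y^n$. Hence $\E[2^{\Sigma(m',\hat q^N)}\mid Y^n]\le1$ for every $\hat q^N$. By Markov's inequality and the union bound, some wrong message passes the test with probability at most $(b+1)^{N|\St|}2^{-n\eta}$.

These bounds tend to zero uniformly in $m$ and $s^n$. Letting $\eta\to0$ gives $\Cap\ge C_k-\Delta_k$.

\subsubsection*{Upper Bound}
Take a $(2^{nR},n)$ random code that meets the average constraint and has error probability at most $\varepsilon$ for every admissible $s^n$. We extract from it a rule for the $k$-stage game.

Fix $0<\eta<1$ and let $b=\lfloor(1-\eta)n/k\rfloor$. Given $q^k$, let the states be independent of each other and of $(\Gamma,M)$. Let them have distribution $q_j$ in the $j$th block of length $b$, and equal $s_0$ in the last $n-kb$ positions. Define the random strategies
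\[
U_i=f_i(\Gamma,M,S^{i-1},\cdot\,)\in\U,
\]
and let $p_j$ be the average of the distributions of $U_i$ over block $j$. By causality, $p_j$ depends only on $q^j$. This defines a rule.

Suppose that $\sum_jl(q_j)\le k\Lambda$. The expected total state cost is at most $(1-\eta)n\Lambda$. So $S^n$ is inadmissible with probability at most $\varepsilon_n=l_{\max}^2/(n\eta^2\Lambda^2)$. Since $U_i$ is independent of $S_i$,
\[
b\sum_j\phi(p_j,q_j)\le\E\sum_i\phi(X_i)\le n(\Omega+\varepsilon_n\phi_{\max}).
\]
Hence the rule is $(\omega,k\Lambda)$-feasible, where $\omega=n(\Omega+\varepsilon_n\phi_{\max})/b\ge k\Omega$. By both parts of Lemma~\ref{le:game}, there is a sequence $q^k$ with $\sum_jl(q_j)\le k\Lambda$ and
\begin{equation}\label{eq:conv}
b\sum_jI(p_j,q_j)\le bV_k(\omega,k\Lambda)+1\le n\Big(1+\frac{\varepsilon_n\phi_{\max}}\Omega\Big)C_k+1 .
\end{equation}

Use this sequence to generate the states. The error probability is then at most $\varepsilon+\varepsilon_n$. The state $S_i$ is independent of $(\Gamma,M,S^{i-1},Y^{i-1})$, so $Y_i$ depends on this tuple only through $U_i$. Fano's inequality, the chain rule and concavity in $p$ give
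\begin{align*}
(1-\varepsilon-\varepsilon_n)nR-1&\le I(M;Y^n|\Gamma)\le\sum_iI(\Gamma,M,S^{i-1},Y^{i-1};Y_i)\\
&=\sum_iI(U_i;Y_i)\le b\sum_jI(p_j,q_j)+(n-kb)L .
\end{align*}
Combine this with \eqref{eq:conv}. Letting $n\to\infty$, and then $\varepsilon,\eta\to0$, yields $R\le C_k$. \qed

\subsection*{Part 2}
For a bounded, concave, nondecreasing function $B$ on $[0,\infty)$, put $B^*(a)=\sup_{\omega\ge0}[B(\omega)-a\omega]$. Such a function has a nonnegative supergradient at every $\omega>0$, so
\begin{equation}\label{eq:dual}
B(\omega)=\inf_{a>0}\big[a\omega+B^*(a)\big],\qquad\omega>0.
\end{equation}
Let $V_k^*(a,\lambda)$ be this transform of $V_k(\cdot,\lambda)$, and put $v_k(a,\mu)=V_k^*(a,k\mu)/k$. Then $v_k$ is convex in $a$ and takes values in $[0,L]$. By \eqref{eq:dual},
\[
C_k(\Omega,\Lambda)=\inf_{a>0}\big[a\Omega+v_k(a,\Lambda)\big].
\]
In view of part 1, it is enough to prove that $v^*=\inf_kv_k$.

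For $l(q)\le\lambda$, let $B_q(\omega)$ be the inner supremum in \eqref{eq:rec}. It is bounded, concave and nondecreasing. Substituting $\omega'=\omega-\phi(p,q)$ gives
\begin{equation}\label{eq:Bq}
B_q^*(a)=G(a,q)+V_{k-1}^*(a,\lambda-l(q)).
\end{equation}

\emph{Step 1: every $v\in\mathcal V$ satisfies $v\le v_k$.} We use induction on $k$. Take $\lambda=k\mu$ and any $q$ with $l(q)\le k\mu$. If $k=1$, then $B_q^*(a)=G(a,q)\ge g(a,\mu)\ge v(a,\mu)$, by \eqref{eq:env} with $\theta=1$. If $k\ge2$, then \eqref{eq:Bq}, the induction hypothesis, and \eqref{eq:env} with $\theta=1/k$ give
\[
B_q^*(a)\ge g(a,l(q))+(k-1)\,v\Big(a,\frac{k\mu-l(q)}{k-1}\Big)\ge k\,v(a,\mu).
\]
In either case, apply \eqref{eq:dual} to $B_q$ and take the infimum over $q$. We obtain
\[
V_k(\omega,k\mu)\ge\inf_{a'>0}\big[a'\omega+k\,v(a',\mu)\big],\qquad\omega>0.
\]
The function $kv(\cdot,\mu)$ is convex and bounded on $(0,\infty)$. At any given $a$ it therefore has a subgradient $-\omega_0\le0$. For $\omega>\omega_0$, the last infimum is at least $a\omega_0+kv(a,\mu)$. Subtracting $a\omega$ and letting $\omega\downarrow\omega_0$ gives $V_k^*(a,k\mu)\ge kv(a,\mu)$.

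\emph{Step 2: the function $\bar v=\limsup_kv_k$ belongs to $\mathcal V$.} It is convex in $a$ and takes values in $[0,L]$. To check \eqref{eq:env}, fix $a,\lambda,\mu,\theta$, and put $\nu=\theta\lambda+(1-\theta)\mu$. Let $q$ attain $g(a,\lambda)$. For each $k$, choose $j\in\{\lfloor\theta k\rfloor,\lceil\theta k\rceil\}$ so that $j\lambda+(k-j)\mu\le k\nu$.

Since $V_k\le B_q$, identity \eqref{eq:Bq} gives an upper bound on $V_k^*$. Applying it $j$ times, and using monotonicity in the jammer's budget, we get
\[
V_k^*(a,k\nu)\le j\,g(a,\lambda)+V_{k-j}^*\big(a,(k-j)\mu\big).
\]
Divide by $k$ and let $k\to\infty$. If $\theta=1$, the last term vanishes. Otherwise $k-j\to\infty$. In both cases we obtain \eqref{eq:env} for $\bar v$.

The two steps give $\bar v\le v^*\le\inf_kv_k\le\bar v$. \qed

\section{Proof of Corollary~\ref{co:hull}}\label{a:hull}
Let the user answer each $q_j$ with a maximizer of $I(p,q_j)$ subject to $\phi(p,q_j)\le\Omega$. This rule is $(k\Omega,k\Lambda)$-feasible, and stage $j$ earns at least $\Rup(\Omega,l(q_j))$. If $\sum_jl(q_j)\le k\Lambda$, the total is at least
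\[
\sum_j\big[\Rup(\Omega,l(q_j))+\beta(l(q_j)-\Lambda)\big].
\]
This proves the stated lower bound for every $C_k$, and hence for $\Cap$.

Since $\Rup(\Omega,\cdot)$ is nonincreasing, a supporting line at $\Lambda$ has slope $-\beta\le0$. For this $\beta$ the lower bound equals $\Rup(\Omega,\Lambda)$. If $\Omega\ge\phi_{\max}$, then $\Rup(\Omega,\cdot)$ is convex, because $\max_pI(p,q)$ is convex in $q$. If $\Lambda\ge l_{\max}$, the horizontal line is supporting. \qed

\section{Analysis of Example~\ref{ex}}\label{a:ex}
We prove Theorem~\ref{th:ex}.

\subsubsection*{A Single Stage}
Let $F(\mu)=1-h(\mu/2)$ for $0\le\mu\le1$, and $F(\mu)=0$ for $\mu\ge1$. This function is convex and nonincreasing. Its perspective
\[
\Pi(z,\lambda)=zF(\lambda/z),\qquad\Pi(0,\lambda)=0,
\]
is therefore subadditive, and nonincreasing in $\lambda$. Put $P(z)=\Pi(z,\Lambda)$. Then $P=0$ on $[0,\Lambda]$, and differentiation gives $P'(z)=\log(2-\Lambda/z)$ for $z\ge\Lambda$. In particular, $P$ is nondecreasing.

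For $p\in\PP(\U)$, let $x(p)$ be the probability that the first bit of $U(0)$ is $1$. The output $T$ is independent of $U$. Given $T=0$, the output $Z$ is the first bit of $U(0)$. Given $T=1$, it is the second bit of $U(1)$, passed through a binary symmetric channel with crossover probability $q(2)/(2(1-q(0)))$. Hence
\begin{equation}\label{eq:stage}
\phi(p,q)\ge q(0)\,x(p),\qquad
I(p,q)\le q(0)\,h(x(p))+\Pi\big(1-q(0),q(2)\big).
\end{equation}
Let $p^{[x]}$ be the distribution under which $U(0)=(A,0)$ and $U(1)=U(2)=(0,B)$, where $A\sim\text{Bernoulli}(x)$ and $B\sim\text{Bernoulli}(\frac12)$ are independent. For $p^{[x]}$, both relations in \eqref{eq:stage} are equalities.

\subsubsection*{The Spending Schedule}
Fix $0<\alpha\le\alpha_\Lambda$, and put
\[
\Omega=\Phi(\alpha),\qquad\nu=2-2^{h(\alpha)}\in[\Lambda,1),\qquad t_0=1-\Lambda/\nu .
\]
For $t\in[0,1]$, define
\[
x^*(t)=\min\big\{\alpha,\ h^{-1}(P'(1-t))\big\},\qquad
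E(t)=\int_0^th(x^*(t'))\,dt'+P(1-t).
\]
The schedule $x^*$ is continuous. It equals $\alpha$ on $[0,t_0]$, decreases strictly on $[t_0,1-\Lambda]$, and vanishes afterwards. For $0\le x<\alpha$, we have $x^*(t)>x$ exactly when $t<1-\Lambda/(2-2^{h(x)})$. Integrating over $x$ gives
\begin{equation}\label{eq:cost}
\int_0^1x^*(t)\,dt=\Phi(\alpha)=\Omega .
\end{equation}
The derivative $E'(t)=h(x^*(t))-P'(1-t)$ is nonpositive, and it vanishes for $t\ge t_0$. Also $F(\nu)=\log(2-\nu)+\frac\nu2\log\frac{\nu}{2-\nu}$, so $E(t_0)=t_0h(\alpha)+\frac\Lambda\nu F(\nu)=\Psi(\alpha)$. Thus
\begin{equation}\label{eq:E}
E(t)\ge\Psi(\alpha)\quad\text{on }[0,1],\qquad E(t)=\Psi(\alpha)\quad\text{on }[t_0,1].
\end{equation}

\subsubsection*{Lower Bound}
In the $k$-stage game, put $t^{(j)}=\frac1k\sum_{i\le j}q_i(0)$. At stage $j$ use $p^{[x_j]}$, where $x_j$ is the mean of $x^*$ over $[t^{(j-1)},t^{(j)}]$. If this interval is a point, take $x_j=0$.

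By \eqref{eq:cost}, the total cost is at most $k\Omega$. Suppose that $\sum_jq_j(2)\le k\Lambda$. By concavity of $h$, subadditivity of $\Pi$ and \eqref{eq:E}, the total information is at least $kE(t^{(k)})\ge k\Psi(\alpha)$. Hence $C_k\ge\Psi(\alpha)$.

\subsubsection*{Upper Bound}
Take any $(k\Omega,k\Lambda)$-feasible rule, and let $p_1,\dots,p_k$ be its responses to the sequence $(\delta_0,\dots,\delta_0)$. Put $\hat x(t)=x(p_j)$ for $t\in(\frac{j-1}k,\frac jk]$. Feasibility gives $\int_0^1\hat x\le\Omega$.

Let $w(t)=1/h'(x^*(t))$, with $w(t)=0$ where $x^*(t)=0$. This function is continuous and nonincreasing, is constant on $[0,t_0]$, and satisfies $w(0)>0=w(1)$. By concavity of $h$,
\[
w(t)\big[h(\hat x(t))-h(x^*(t))\big]\le\hat x(t)-x^*(t).
\]
Let $D(t)=\int_0^t[h(\hat x)-h(x^*)]$. Integration by parts and \eqref{eq:cost} give
\[
\int_0^1D(t)\,d(-w)(t)=\int_0^1w\,[h(\hat x)-h(x^*)]\,dt\le0 .
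\]
The measure $d(-w)$ is positive, nonzero and supported on $[t_0,1]$. So $D(t)\le0$ for some $t\in[t_0,1]$.

Let $j=\lceil kt\rceil$. The jammer plays $\delta_0$ in the first $j$ stages. In any remaining stages it plays $(0,1-\mu,\mu)$, with $\mu=\min\{1,k\Lambda/(k-j)\}$. This sequence is within its budget. By \eqref{eq:stage} and \eqref{eq:E}, the information per stage is at most
\[
\int_0^{j/k}h(\hat x)+P(1-j/k)\le E(t)+D(t)+\frac1k\le\Psi(\alpha)+\frac1k .
\]
Hence $C_k\le\Psi(\alpha)+1/k$. Theorem~\ref{th:main} now gives $\Cap(\Phi(\alpha),\Lambda)=\Psi(\alpha)$.

For every input constraint, the choice $q=(0,1-\Lambda,\Lambda)$ shows that $\Cap\le\Rup\le F(\Lambda)=\Psi(\alpha_\Lambda)$. By monotonicity in $\Omega$, the capacity equals $F(\Lambda)$ for all $\Omega\ge\Omega_\Lambda$.

\subsubsection*{Comparison with the Known Bounds}
Let $0<\alpha<\alpha_\Lambda$ and $\Omega=\Phi(\alpha)$. By \eqref{eq:Phi}, $\Omega<\alpha<\frac12$.

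In the definition of $\Rlow$, the choice $q'=\delta_0$ forces $x(p)\le\Omega$, and $p^{[\Omega]}$ is allowed. By \eqref{eq:stage},
\[
\Rlow(\Omega,\Lambda)=\min_{0\le t\le1}\big[t\,h(\Omega)+P(1-t)\big]=\Psi(\Omega)<\Psi(\alpha).
\]
Here the bracket is convex in $t$, and its derivative vanishes at $t=1-\Lambda/(2-2^{h(\Omega)})$.

Similarly, \eqref{eq:stage} gives
\[
\Rup(\Omega,\Lambda)=\min_{0\le t\le1}\Big[t\,h\big(\min\{\Omega/t,\tfrac12\}\big)+P(1-t)\Big].
\]
The bracket is continuous in $t$. At $t=0$ it equals $F(\Lambda)>\Psi(\alpha)$. For $t>0$, let $\bar x$ be the mean of $x^*$ over $[0,t]$. Then
\[
\int_0^th(x^*)\le t\,h(\bar x)\le t\,h\big(\min\{\Omega/t,\tfrac12\}\big).
\]
If $t\ge1-\Lambda$, the first inequality is strict, since $x^*$ is not constant on $[0,t]$. If $t<1-\Lambda$, the second is strict, since $\bar x<\Omega/t$ and $\bar x<\frac12$. So the bracket exceeds $E(t)\ge\Psi(\alpha)$. Hence $\Rup(\Omega,\Lambda)>\Psi(\alpha)$. \qed

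\section{Proof of Theorem~\ref{th:no}}\label{a:no}
We use the following published results.
\begin{itemize}
\item[(F1)] \emph{Implicit definability} (Wilkie \cite{Wi}; Jones and Wilkie \cite{JW}). Let $f$ be definable in $\Rexp$ on an open interval. Then on some open subinterval there are real analytic functions $f_1=f,f_2,\dots,f_n$, and there are functions
\[
F_1,\dots,F_n\in\mathbb R[x,y_1,\dots,y_n,e^x,e^{y_1},\dots,e^{y_n}],
\]
such that $F_i=0$ for all $i$ and $\det(\partial F_i/\partial y_j)\ne0$ along the curve $y_j=f_j(x)$.

\item[(F2)] \emph{Ax's theorem} \cite{Ax}. Let $y_1,\dots,y_n$ be holomorphic functions on a disc that are linearly independent over $\mathbb Q$ modulo constants. Then $\mathbb C(y_1,\dots,y_n,e^{y_1},\dots,e^{y_n})$ has transcendence degree at least $n+1$ over $\mathbb C$.

\item[(F3)] \emph{Differentials} (Ax \cite{Ax}; Rosenlicht \cite[\S1]{Ro}). Let $K\subseteq K_1$ be fields of characteristic zero. Let $d:K_1\to\mathcal M$ be the universal $K$-derivation, so that $\mathcal M$ is the space of K\"ahler differentials of $K_1$ over $K$.
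\begin{itemize}
\item[(a)] A derivation $y\mapsto y'$ of $K_1$ that maps $K$ into $K$ induces an additive map $\mathcal D$ on $\mathcal M$ with $\mathcal D(y\,dz)=y'\,dz+y\,d(z')$.
\item[(b)] If $\kappa_1,\dots,\kappa_r\in K$ are linearly independent over $\mathbb Q$ and $du=\sum_i\kappa_i\,dz_i/z_i$, then $u,z_1,\dots,z_r$ are algebraic over $K$.
\end{itemize}
\end{itemize}

\emph{Step 1: reduction to an integral.} Suppose that $\Cap(\cdot,\Lambda)$ is definable on a nonempty open interval $\mathcal I\subseteq(0,\Omega_\Lambda)$. The function $\Psi$ is definable and strictly increasing. By Theorem~\ref{th:ex}, for $\alpha\in\Phi^{-1}(\mathcal I)$, the number $\Phi(\alpha)$ is the unique $\Omega\in\mathcal I$ with $\Cap(\Omega,\Lambda)=\Psi(\alpha)$. So $\Phi$ is definable on an open subinterval of $(0,\frac12)$. By \eqref{eq:Phi}, so is
\[
J(x)=\int_0^x\frac{dt}{2-2^{h(t)}} .
\]

Apply (F1) to $f_1=J$, and put $f_0=x$. We regard all functions as meromorphic on a small complex disc centred at a point of the resulting subinterval. Define
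\[
H=-x\ln x-(1-x)\ln(1-x),\qquad\vartheta=e^H=2^{h(x)},
\]
and the fields
\[
K_0=\mathbb C\big(x,\ln x,\ln(1-x)\big),\quad K=K_0(\vartheta),\quad
K_1=K(f_1,\dots,f_n,e^{f_0},\dots,e^{f_n}).
\]
All three fields are closed under differentiation. For $K_1$, this follows by differentiating the equations $F_i=0$ and using Cramer's rule. Moreover, $J'=1/(2-\vartheta)\in K$.

The functions $\ln x$, $\ln(1-x)$ and $H$ have linearly independent second derivatives. By (F2), $K$ has transcendence degree at least $4$ over $\mathbb C$, whereas that of $K_0$ is at most $3$. Hence $\vartheta$ is transcendental over $K_0$.

\emph{Step 2: a Liouville representation.} In $\mathcal M$, put
\[
\zeta_j=\frac{d(e^{f_j})}{e^{f_j}}-df_j,\qquad0\le j\le n.
\]
Apply $d$ to the equation $F_i=0$. Since $dx=0$, we find that $\sum_{j=1}^n(\partial F_i/\partial y_j)\,df_j$ lies in the $K_1$-span of $\zeta_0,\dots,\zeta_n$. The Jacobian matrix is invertible, so $dJ=df_1$ lies in this span as well. Write
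\[
dJ=\sum_jc_j\zeta_j,\qquad c_j\in K_1,
\]
where $j$ runs over a maximal linearly independent subfamily of the $\zeta_j$.

By (F3)(a), $\mathcal D(dz/z)=d(z'/z)$ for every nonzero $z$. Hence $\mathcal D\zeta_j=0$. Also $\mathcal D(dJ)=d(J')=0$, because $J'\in K$. Applying $\mathcal D$ to the last display gives $\sum_jc_j'\zeta_j=0$. Thus every $c_j$ is a complex constant.

Choose $\kappa_1,\dots,\kappa_r\in\mathbb C$, linearly independent over $\mathbb Q$, and integers $n_{ji}$ such that $c_j=\sum_in_{ji}\kappa_i$. Put
\[
u=J+\sum_jc_jf_j,\qquad z_i=\prod_je^{n_{ji}f_j}.
\]
Then $du=\sum_i\kappa_i\,dz_i/z_i$. By (F3)(b), the elements $u,z_1,\dots,z_r$ are algebraic over $K$. Direct differentiation gives
\begin{equation}\label{eq:Liou}
\frac1{2-\vartheta}=u'-\sum_i\kappa_i\frac{z_i'}{z_i}.
\end{equation}
The derivation extends uniquely to a finite Galois extension of $K$ that contains these elements, and it commutes with the Galois group. Average \eqref{eq:Liou} over this group. This replaces $u$ by a multiple of its trace and each $z_i$ by its norm, and rescales the $\kappa_i$. We may therefore assume that $u,z_i\in K$ in \eqref{eq:Liou}.

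\emph{Step 3: the residue at $\vartheta=2$.} View the elements of $K$ as rational functions of $\vartheta$ over $K_0$. Let $\mathcal O$ be the ring of those that have no pole at $\vartheta=2$. It is closed under differentiation, and $(\vartheta-2)'=H'\vartheta$ is a unit of $\mathcal O$.

If $z_i$ has order $m_i\in\mathbb Z$ at $\vartheta=2$, then
\[
\frac{z_i'}{z_i}\in\frac{m_iH'\vartheta}{\vartheta-2}+\mathcal O .
\]
If $u$ had a pole at $\vartheta=2$, then $u'$ would have a pole of order at least two. No other term of \eqref{eq:Liou} has such a pole, so $u\in\mathcal O$. Multiply \eqref{eq:Liou} by $\vartheta-2$ and set $\vartheta=2$. We obtain the identity
\[
1=2H'\sum_i\kappa_im_i
\]
in $K_0$. This is impossible, since $H'=\ln\frac{1-x}x$ is not constant. \qed

\end{document}
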